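\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\plim}{\varprojlim}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Monotone-light factorisations and\\ the component group of a pro-Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a pro-Lie group $G$ with identity component $G_0$, a question of K.H.~Hofmann and S.A.~Morris asks whether $G/G_0$ is complete. R.~Dahmen and K.H.~Hofmann proved that it is when all Lie quotients of $G$ have finitely many components. We prove that it always is. More generally, the quotient of any pro-Lie group by an almost connected closed normal subgroup is a pro-Lie group, so that monotone-light factorisations exist in the category of pro-Lie groups. By iterating them we construct a uniformly continuous section of $G\to G/G_0$. Hence every pro-Lie group is homeomorphic to the product of a power of $\R$, a compact connected group and a prodiscrete group. Applications to inverse limits, to quotients and to compactly generated abelian groups follow.

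\medskip
\noindent{\bf Keywords}: pro-Lie group, prodiscrete group, component group, complete quotient, monotone-light factorisation, torsion theory, inverse limit.

\medskip
\noindent Math. Subj. Class.: 22A05, 22E15, 18A32, 18E40, 54H11.
\end{abstract}

\section*{Introduction}

Let $G$ be a Hausdorff topological group, $G_0$ its identity component and $\pi_0(G)=G/G_0$ its \emph{component group}. One calls $G$ a \emph{pro-Lie group} if it is an inverse limit of finite-dimensional Lie groups, and \emph{almost connected} if $\pi_0(G)$ is compact. Compact groups, locally compact abelian groups, connected locally compact groups and discrete groups are pro-Lie groups, and so are all closed subgroups of their products.

The work of Hofmann and Morris \cite{HM,HMac} provides a detailed structure theory for almost connected pro-Lie groups. To go further, one would like to use the short exact sequence
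\begin{equation}\label{ses}
1\longrightarrow G_0\longrightarrow G\longrightarrow \pi_0(G)\longrightarrow 1 .
\end{equation}
The difficulty is that a quotient of a pro-Lie group need not be complete, and is then not a pro-Lie group. This happens already for the group $\R^{\R}$ \cite[4.11]{HM}. One is led to the following question (see \cite[Chapter 4]{HM}, \cite{HMsurvey} and \cite{DH}): \emph{is $\pi_0(G)$ complete for every pro-Lie group $G$?}

From \cite[Theorem 4.28]{HM} it is known that the quotient of a pro-Lie group $G$ by a closed normal subgroup $N$ is a pro-Lie group when $N$ is locally compact or first countable. The same theorem treats almost connected $N$, but only under a hypothesis on $\pi_0(G)$ itself. The answer is therefore positive if $G_0$ is locally compact or first countable, and, by the splitting theorem of \cite{HMab}, if $G$ is abelian. Dahmen and Hofmann \cite{DH}, who call the problem ``notorious'', obtained a positive answer when every Lie quotient of $G$ has finitely many components.

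The question is related to the work of Everaert and Gran \cite{EG}. In the category of Hausdorff groups, the sequences (\ref{ses}) define a torsion theory. Extending a result of \cite{CJKP}, they obtain from it a \emph{monotone-light} factorisation system, in which a homomorphism $f\colon G\to H$ decomposes as
\begin{equation}\label{ml}
G\longrightarrow G/(\ker f)_0\longrightarrow H .
\end{equation}
The idea is to divide only by the connected part of the kernel, which is still normal in $G$ (this is their condition $(N)$), and to regard what remains as a covering. Their theorem says nothing about completeness. In fact, for $H=1$, to ask whether (\ref{ml}) stays among pro-Lie groups is to ask the question above.

In this article we show that the answer is \emph{yes} for all $G$, and that $G/N$ is a pro-Lie group whenever $N$ is almost connected. We also show that the sequence (\ref{ses}) always splits topologically, as was known in the locally compact case \cite{Mo} and in the almost connected case \cite{HMac,DH}. These results are collected in Theorem \ref{main}.

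The proof has two main steps. First, it is classical that the light part of an orbit map of a Lie group is a covering map, so that it disappears over a simply connected base. This lets us shrink an inverse system of cosets to a compact one without losing connectedness (Proposition \ref{torsors}). Secondly, (\ref{ml}) breaks a quotient with connected kernel into a transfinite tower of quotients with metrisable kernels, and the connectedness of the subgroups by which we divide makes the tower continuous at limit stages.

The closest predecessor of Proposition \ref{torsors} is the compactness theorem for cosets in \cite[Proposition 4.27]{HM}, on which \cite{DH} relies; there the \emph{ambient} Lie quotients must have finitely many components. The use of minimal subsystems goes back to \cite[III, \S 7.4]{Bo}, and the construction of sections by Zorn's lemma follows the pattern of \cite{Mo} and \cite[I, \S 1.2]{Se}.

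\section{Main Results}

All topological groups are Hausdorff and all homomorphisms between them are continuous. A \emph{Lie group} is real and finite-dimensional, and may have any number of components. Inverse systems are indexed by non-empty directed sets. We write $f_{ij}\colon X_j\to X_i$ $(i\le j)$ for the transition maps of any such system, and $f_i$ for the projections of its limit. A topological group always carries its left uniformity.

\begin{definition}\cite{HM}
A topological group is a \emph{pro-Lie group} (respectively, is \emph{prodiscrete}) if it is isomorphic to the limit of an inverse system of Lie groups (respectively, of discrete groups).
\end{definition}

A pro-Lie group $G=\plim G_i$ is complete, being closed in a product of locally compact groups. The sets $f_i^{-1}(V)$, with $V$ open in $G_i$, form a base of its topology. If $H$ is a closed subgroup of $G$, then
\[
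H=\plim H_i,\qquad\text{where } H_i=\overline{f_i(H)} .
\]
Thus closed subgroups of pro-Lie groups are pro-Lie groups. Taking $H=G$, we can always arrange that each $f_i$ has dense image. We then speak of a \emph{dense presentation} of $G$; in such a presentation, $H_i$ is normal in $G_i$ whenever $H$ is normal in $G$.

We need three classical facts on Lie groups (see \cite{HN}, and \cite{Iw} for the second).
\begin{enumerate}
\item[(L1)] An \emph{analytic subgroup} of a Lie group is the image of a connected Lie group under a homomorphism. It need not be closed, but it is a connected Lie group for a canonical topology, possibly finer than the induced one. We always use this Lie topology. A homomorphism of Lie groups which maps one analytic subgroup into another is continuous for their Lie topologies. A proper inclusion of analytic subgroups strictly increases the dimension.
\item[(L2)] (Cartan--Malcev--Iwasawa.) A connected Lie group $K$ has a compact subgroup $C$ such that $K/C$ is homeomorphic to a Euclidean space. The fundamental group of $K$ is a finitely generated abelian group.
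\item[(L3)] A surjective homomorphism of connected Lie groups is open. If $L$ is a closed subgroup of a connected Lie group $K$, the second map in the monotone-light factorisation $K\to K/L_0\to K/L$ is a covering map with fibre $L/L_0$. Hence $L$ is connected whenever $K/L$ is simply connected.
\end{enumerate}

By a \emph{torsor} under a group we mean a non-empty set on which the group acts freely and transitively on the right. An \emph{inverse system of torsors} under an inverse system of groups $(H_i)$ is an inverse system of sets $(X_i)$, with $X_i$ a torsor under $H_i$, such that $f_{ij}(xh)=f_{ij}(x)f_{ij}(h)$. In the next statement the index set is arbitrary, and the transition maps need not be surjective.

\begin{proposition}\label{torsors}
Let $(H_i)$ be an inverse system of Lie groups, each with finitely many components. Then every inverse system of torsors $(X_i)$ under $(H_i)$ has a non-empty limit.
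\end{proposition}

\begin{proof}
Call a subset $Y\subseteq X_i$ an \emph{analytic orbit} if $Y=yK$ for some $y\in X_i$ and some analytic subgroup $K$ of $H_i$. The subgroup $K$ is determined by $Y$, and a proper inclusion of analytic orbits gives a proper inclusion of the subgroups. By (L1), a non-empty downward directed family of analytic orbits therefore has a least member, namely any member of least dimension.

A \emph{subsystem} will be a family of analytic orbits $Y_i\subseteq X_i$ such that $f_{ij}(Y_j)\subseteq Y_i$ for $i\le j$. Subsystems exist, since the non-empty finite sets $X_i/(H_i)_0$ have a non-empty limit. Order the subsystems by inclusion. A non-empty chain of subsystems has a lower bound, obtained by taking the least member at each index: at any two given indices, this family agrees with one member of the chain. By Zorn's lemma there is a minimal subsystem $(Y_i)$. Write $Y_i=y_iK_i$.

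We first show that its transition maps are surjective. For fixed $i$, the analytic orbits $f_{ij}(Y_j)$, $j\ge i$, form a downward directed family. Let $Y_i'\subseteq Y_i$ be the least one. Given $i\le j$, we have $Y_i'=f_{ik}(Y_k)$ and $Y_j'=f_{jk}(Y_k)$ for all large $k$, so that $f_{ij}(Y'_j)=Y'_i$. Thus $(Y_i')$ is a subsystem, and $Y_i'=Y_i$ by minimality. It follows that
\begin{equation}\label{onto}
f_{ij}(Y_j)=Y_i\quad\text{and}\quad f_{ij}(K_j)=K_i\qquad(i\le j).
\end{equation}

Next we show that every $K_i$ is compact. Fix an index $a$, and choose a compact subgroup $C$ of $K_a$ as in (L2). For $j\ge a$, put
\[
L_j=\{k\in K_j\mid f_{aj}(k)\in C\},\qquad
Y_j''=\{y\in Y_j\mid f_{aj}(y)\in y_aC\}.
\]
Then $L_j$ is a closed subgroup of the Lie group $K_j$. By (\ref{onto}) and (L3), the map $K_j\to K_a$ is an open surjection, so it induces a homeomorphism $K_j/L_j\cong K_a/C$. This space is simply connected. Hence $L_j$ is connected by (L3), and it is an analytic subgroup of $H_j$. The set $Y_j''$ is non-empty by (\ref{onto}), and it is a single orbit of $L_j$.

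For the indices $j$ which do not satisfy $j\ge a$, put $Y_j''=Y_j$. Then $(Y_j'')$ is a subsystem. Indeed, let $i\le j$. If $i\ge a$, the inclusion $f_{ij}(Y''_j)\subseteq Y''_i$ follows from $f_{aj}=f_{ai}f_{ij}$, and otherwise it holds because $Y_i''=Y_i$. By minimality $Y_a=Y_a''=y_aC$, whence $K_a=C$.

Finally, transport the topology of $K_i$ to $Y_i$ along $k\mapsto y_ik$. We obtain an inverse system of non-empty compact Hausdorff spaces and continuous maps. Its limit is non-empty and is contained in $\plim X_i$.
\end{proof}

To control quotient topologies we need a Mittag-Leffler property. In the connected case it comes from lifting one-parameter subgroups, a technique used throughout \cite{HM}.

\begin{lemma}\label{ML}
Let $K$ be the limit of an inverse system $(K_i)$ of Lie groups, each with finitely many components. Then for every $i$ there is a $j\ge i$ such that $f_{ij}(K_j)=f_i(K)$. If all the $K_i$ are connected, so is $K$.
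\end{lemma}

\begin{proof}
Suppose first that the $K_i$ are connected, with Lie algebras $\mathfrak k_i$. Given $i$, choose $j\ge i$ such that the image $\mathfrak a$ of $\mathfrak k_j$ in $\mathfrak k_i$ has least dimension. Then $\mathfrak a$ is also the image of $\mathfrak k_k$ for every $k\ge j$. For $v\in\mathfrak a$, the fibres over $v$ of the maps $\mathfrak k_k\to\mathfrak k_i$, $k\ge j$, form an inverse system of torsors under finite-dimensional vector spaces. By Proposition \ref{torsors}, $v$ is the $i$-th coordinate of some $(v_k)\in\plim\mathfrak k_k$. The one-parameter subgroup $t\mapsto(\exp tv_k)_k$ of $K$ lies in the identity component $K_0$, so that $\exp v\in f_i(K_0)$. Since $\exp\mathfrak a$ generates $f_{ij}(K_j)$, we get
\[
f_i(K)\subseteq f_{ij}(K_j)\subseteq f_i(K_0).
\]
This gives the required equality. It also shows that the closed subgroup $K_0$ is dense in $K$, so $K$ is connected.

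In general, let $P=\plim (K_k)_0\subseteq K$, and choose $l\ge i$ with $f_{il}((K_l)_0)=f_i(P)$. As the groups $\pi_0(K_k)$ are finite, there is a $j\ge l$ such that $\pi_0(K_j)$ and $\plim\pi_0(K_k)$ have the same image in $\pi_0(K_l)$. The map $K\to\plim\pi_0(K_k)$ is surjective by Proposition \ref{torsors}, applied to compatible families of components. Hence $f_{lj}(K_j)\subseteq f_l(K)\,(K_l)_0$, and therefore $f_{ij}(K_j)\subseteq f_i(K)f_i(P)=f_i(K)$. The reverse inclusion is clear.
\end{proof}

\begin{proposition}\label{exact}
Let $(G_i)$ be an inverse system of Lie groups, and let $K_i\subseteq G_i$ be closed subgroups with finitely many components such that $f_{ij}(K_j)\subseteq K_i$. Put $G=\plim G_i$ and $K=\plim K_i$. Then the canonical map
\[
G/K\longrightarrow\plim\, (G_i/K_i)
\]
is a homeomorphism.
\end{proposition}

\begin{proof}
The map is continuous and injective. A point of its codomain is a compatible family of left cosets of the $K_i$, hence an inverse system of torsors under $(K_i)$. The map is therefore surjective, by Proposition \ref{torsors}.

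To see that it is open, let $V\subseteq G_i$ be open and choose $j\ge i$ with $f_{ij}(K_j)=f_i(K)$, by Lemma \ref{ML}. The set $W=f_{ij}^{-1}(Vf_i(K))$ is open in $G_j$, it satisfies $WK_j=W$, and
\[
f_j^{-1}(W)=f_i^{-1}(Vf_i(K))=f_i^{-1}(V)K .
\]
By surjectivity, the image of $f_i^{-1}(V)$ in $\plim(G_k/K_k)$ consists of all the points whose $j$-th coordinate lies in $W/K_j$. This set is open.
\end{proof}

\begin{corollary}\label{quotients}
Let $G=\plim G_i$, where the $G_i$ are Lie groups.
\begin{enumerate}
\item[(a)] One has $G_0=\plim(G_i)_0$ and $\pi_0(G)\cong\plim\pi_0(G_i)$. In particular, $G$ is almost connected if each $G_i$ has finitely many components.
\item[(b)] Suppose that the presentation is dense, and let $N$ be an almost connected closed normal subgroup of $G$. Then each $N_i=\overline{f_i(N)}$ has finitely many components, and $G/N\cong\plim(G_i/N_i)$ as topological groups.
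\end{enumerate}
\end{corollary}

\begin{proof}
(a) The group $\plim(G_i)_0$ contains $G_0$, and it is connected by Lemma \ref{ML}. Now apply Proposition \ref{exact} with $K_i=(G_i)_0$.

(b) Since $f_i(N)$ is dense in $N_i$, the discrete group $\pi_0(N_i)$ is a continuous image of the compact group $\pi_0(N)$, and so it is finite. As $N=\plim N_i$, Proposition \ref{exact} applies again.
\end{proof}

A homomorphism of topological groups will be called \emph{monotone} if it is an open surjection with connected kernel, and \emph{light} if its kernel is totally disconnected. The factorisation of \cite{EG} can now be carried out among pro-Lie groups.

\begin{proposition}\label{factorisation}
The monotone and the light homomorphisms form a pullback-stable factorisation system on the category of pro-Lie groups. The factorisation of $f\colon G\to H$ is given by \textup{(\ref{ml})}.
\end{proposition}

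\begin{proof}
The closed subgroup $(\ker f)_0$ is invariant under all topological automorphisms of $\ker f$, so it is normal in $G$. The quotient $G/(\ker f)_0$ is a pro-Lie group by Corollary \ref{quotients}(b). The first map in (\ref{ml}) is monotone, and the second has the totally disconnected kernel $\pi_0(\ker f)$.

The rest is as in \cite{EG}. Both classes are closed under composition with isomorphisms. If $mu=ve$, with $e$ monotone and $m$ light, then $u(\ker e)$ is a connected subgroup of $\ker m$, hence trivial. Thus $u=we$ for a unique homomorphism $w$, and $mw=v$ because $e$ is surjective. Pullbacks of pro-Lie groups are computed as for topological groups, and a pullback of an open surjection is an open surjection with an isomorphic kernel.
\end{proof}

The construction of sections requires three more lemmas. The first shows that factorising a homomorphism from a connected pro-Lie group to a Lie group produces a metrisable group. It belongs to the theory of finite-dimensional pro-Lie groups (compare \cite[Chapter 9]{HM}); we include a short proof.

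\begin{lemma}\label{light}
A connected pro-Lie group $A$ which admits a light homomorphism $h\colon A\to L$ to a Lie group is first countable.
\end{lemma}

\begin{proof}
Identify $A$ with the graph of $h$, a closed subgroup of $A\times L$. This gives a dense presentation $A=\plim A_j$, with the $A_j$ connected, together with compatible homomorphisms $h_j\colon A_j\to L$ such that $h=h_jf_j$. Put $B_j=(\ker h_j)_0$. By Lemma \ref{ML}, $\plim B_j$ is a connected subgroup of $\ker h$, so it is trivial. Proposition \ref{exact} yields $A\cong\plim(A_j/B_j)$. Replacing each $h_j$ by its light part, we may thus assume that each $h_j$ has a discrete kernel.

The transition maps are then injective on Lie algebras. Choose an index $a$ for which $\dim A_a$ is least, and keep only the indices $j\ge a$. All transition maps are now covering homomorphisms. If $\widetilde A$ is the universal covering group of $A_a$, we can therefore write $A_j=\widetilde A/\Gamma_j$, where $\Gamma_k\subseteq\Gamma_j\subseteq\Gamma_a$ for $a\le j\le k$ and the transition maps are the canonical ones. If $\Gamma_j=\Gamma_k$ for any two indices $j,k$, then $f_j=f_k$, as one sees by factoring both maps through $f_l$ for some $l\ge j,k$.

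By (L2), the group $\Gamma_a\cong\pi_1(A_a)$ is finitely generated and abelian, so it has only countably many subgroups. There are thus only countably many distinct projections $f_j$, and $A$ embeds in a countable product of Lie groups.
\end{proof}

The second lemma deals with limit stages.

\begin{lemma}\label{chains}
Let $(M_\alpha)$ be a non-empty chain of almost connected closed normal subgroups of a pro-Lie group $G$, with intersection $M$. Then $M$ is almost connected, and the canonical map $G/M\to\plim_\alpha (G/M_\alpha)$ is an isomorphism of topological groups.
\end{lemma}

\begin{proof}
Take a dense presentation $G=\plim G_i$ and put $M_{\alpha,i}=\overline{f_i(M_\alpha)}$. For fixed $i$, these groups form a chain of closed normal subgroups of $G_i$, each with finitely many components. The chain has a least member $K_i$, found by minimising first the dimension and then the number of components. We have $f_{ij}(K_j)\subseteq K_i$, and
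\[
M=\bigcap_\alpha\ \plim_i M_{\alpha,i}=\plim_i K_i .
\]
So $M$ is almost connected by Corollary \ref{quotients}(a). Proposition \ref{exact} and Corollary \ref{quotients}(b) give
\[
G/M\cong\plim_i (G_i/K_i)\cong\plim_i\plim_\alpha (G_i/M_{\alpha,i})
\cong\plim_\alpha\plim_i (G_i/M_{\alpha,i})\cong\plim_\alpha (G/M_\alpha).\qedhere
\]
\end{proof}

A uniform space is \emph{non-archimedean} if its uniformity has a base consisting of equivalence relations. Every prodiscrete group is such a space. The third lemma is a uniform variant of Michael's zero-dimensional selection theorem \cite{Mi}, and is proved by the same method of successive approximation.

\begin{lemma}\label{selection}
Let $Q$ be a topological group, $A$ a first countable and complete normal subgroup of $Q$, and $q\colon Q\to Q/A$ the quotient map. Let $Z$ be a non-archimedean uniform space. For every uniformly continuous map $\psi\colon Z\to Q/A$ there is a uniformly continuous map $\sigma\colon Z\to Q$ with $q\sigma=\psi$.
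\end{lemma}

\begin{proof}
Choose countably many neighbourhoods of $1$ in $Q$ whose traces on $A$ form a base at $1$. The Birkhoff--Kakutani construction \cite[8.2]{HR} gives a continuous left-invariant pseudometric $d$ on $Q$ such that each of them contains a $d$-ball around $1$. On $A$, $d$ is a metric defining the left uniformity. By left invariance, every fibre of $q$ is a complete metric space for $d$.

Put $B_n=\{x\in Q\mid d(x,1)<2^{-n}\}$. Choose entourages $R_1\supseteq R_2\supseteq\cdots$ of $Z$ which are equivalence relations, such that $\psi(z)^{-1}\psi(z')\in q(B_n)$ for $(z,z')\in R_n$. Choose a point in each $R_n$-class, and let $r_n(z)$ be the point chosen in the class of $z$.

Let $\sigma_0\colon Z\to Q$ be any map with $q\sigma_0=\psi$. For $n\ge1$ we have $\psi(z)\in\psi(r_n(z))\,q(B_n)$, so we can recursively choose
\[
\sigma_n(z)\in\sigma_{n-1}(r_n(z))\,B_n\qquad\text{with}\qquad q(\sigma_n(z))=\psi(z).
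\]
Then $d(\sigma_n(z),\sigma_n(z'))<2\cdot2^{-n}$ whenever $(z,z')\in R_n$. Since $(r_{n+1}(z),z)\in R_n$, it follows that
\[
d(\sigma_{n+1}(z),\sigma_n(z))<2^{-n-1}+2\cdot 2^{-n}<3\cdot2^{-n}\qquad(n\ge1).
\]
Hence $\sigma_n(z)$ converges to a point $\sigma(z)$ of the fibre $q^{-1}(\psi(z))$, and $d(\sigma(z),\sigma_n(z))\le6\cdot2^{-n}$. Consequently
\begin{equation}\label{estimate}
d(\sigma(z),\sigma(z'))\le14\cdot2^{-n}\qquad\text{for }(z,z')\in R_n .
\end{equation}

Now let $U$ be any neighbourhood of $1$ in $Q$. Choose a neighbourhood $V$ of $1$ with $VV\subseteq U$, and $\varepsilon>0$ such that $\{a\in A\mid d(a,1)<2\varepsilon\}\subseteq V$. Put $W=\{w\in V\mid d(w,1)<\varepsilon\}$. By (\ref{estimate}) and the uniform continuity of $\psi$, for all $(z,z')$ in a suitable entourage the element $x=\sigma(z)^{-1}\sigma(z')$ satisfies $d(x,1)<\varepsilon$ and $q(x)\in q(W)$. Write $x=wa$ with $w\in W$ and $a\in A$. Then $d(a,1)=d(x,w)<2\varepsilon$, so $x\in VV\subseteq U$. Thus $\sigma$ is uniformly continuous.
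\end{proof}

Putting these results together, we obtain the following theorem.

\begin{theorem}\label{main}
Let $G$ be a pro-Lie group and $N$ an almost connected closed normal subgroup of $G$. Then:
\begin{enumerate}
\item[(1)] $G/N$ is a pro-Lie group;
\item[(2)] $G/G_0$ is prodiscrete, and in particular complete;
\item[(3)] every uniformly continuous map $\varphi\colon Z\to G/N$ from a non-archimedean uniform space lifts to a uniformly continuous map $Z\to G$;
\item[(4)] the quotient map $G\to G/G_0$ has a uniformly continuous section $s$, and $(x,g)\mapsto s(x)g$ is a homeomorphism $(G/G_0)\times G_0\to G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a dense presentation $G=\plim G_i$. Statements (1) and (2) follow from parts (b) and (a) of Corollary \ref{quotients}, respectively.

(3) Consider the pairs $(M,\psi)$ in which $M\subseteq N$ is an almost connected closed normal subgroup of $G$ and $\psi\colon Z\to G/M$ is a uniformly continuous lifting of $\varphi$. One such pair is $(N,\varphi)$. Put $(M,\psi)\le(M',\psi')$ if $M'\subseteq M$ and $\psi'$ lifts $\psi$. A map to an inverse limit of topological groups is uniformly continuous as soon as its coordinates are. By Lemma \ref{chains}, every non-empty chain of pairs therefore has an upper bound. Let $(M,\psi)$ be a maximal pair. It suffices to prove that $M=1$.

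Suppose that $M\ne1$. We claim that $G$ has an almost connected closed normal subgroup $M'\subsetneq M$ such that $M/M'$ is first countable. Write $M_i=\overline{f_i(M)}$.

If some $M_i$ is disconnected, let $M'=M\cap f_i^{-1}((M_i)_0)$. This is a proper open subgroup of finite index in $M$. It is therefore closed and almost connected, and it is normal in $G$ because $(M_i)_0$ is normal in $G_i$.

If all the $M_i$ are connected, then $M$ is connected by Lemma \ref{ML}. Choose $i$ with $f_i(M)\ne1$, and take the monotone-light factorisation
\[
M\longrightarrow M/M'\longrightarrow G_i,\qquad M'=(M\cap\ker f_i)_0 ,
\]
of the restriction of $f_i$. Here $M'\ne M$. Moreover $M'$ is closed and normal in $G$, as the identity component of a closed normal subgroup. The group $M/M'$ is a connected pro-Lie group by Proposition \ref{factorisation}, and it is first countable by Lemma \ref{light}. This proves the claim.

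By (1), $Q=G/M'$ is a pro-Lie group, so its closed normal subgroup $A=M/M'$ is complete. Since $Q/A\cong G/M$, Lemma \ref{selection} lifts $\psi$ to a uniformly continuous map $Z\to G/M'$. This contradicts the maximality of $(M,\psi)$.

(4) By (2), $G/G_0$ is a non-archimedean uniform space. Applying (3) with $N=G_0$ to its identity map gives $s$. The continuous map $(x,g)\mapsto s(x)g$ has the continuous inverse $g\mapsto(gG_0,\,s(gG_0)^{-1}g)$.
\end{proof}

\begin{remark}
The hypotheses on the components cannot be omitted. For (1), this is shown by the incomplete quotient of $\R^\R$ mentioned in the introduction. For Proposition \ref{torsors}, take a $2$-adic integer $\xi\notin\Z$ and the decreasing cosets $\Z\cap(\xi+2^n\Z_2)$ of the groups $2^n\Z$; their intersection is empty. In (4), one cannot require $s$ to be a homomorphism: the normaliser of a maximal torus of $\mathrm{SU}(2)$ has two components, and all its elements outside the torus have order $4$.
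\end{remark}

\section{Examples}

\subsection{Pro-Lie groups versus prodiscrete groups}

By Theorem \ref{main}, the sequence (\ref{ses}) lies in the category of pro-Lie groups. The connected groups and the prodiscrete groups thus form a torsion theory in this category, with reflector $\pi_0$. In contrast with the examples in \cite{EG}, not every object is a quotient of a torsion-free one, since a homomorphism from a prodiscrete group to a Lie group has an open kernel. The reflector does have a strong exactness property.

\begin{corollary}\label{limits}
For every inverse system $(G^\lambda)$ of pro-Lie groups, the canonical map $\pi_0(\plim G^\lambda)\to\plim\pi_0(G^\lambda)$ is an isomorphism. In particular, every inverse limit of almost connected pro-Lie groups is almost connected.
\end{corollary}

\begin{proof}
For a pro-Lie group $G$, let $\mathcal N(G)$ be the set of closed normal subgroups $N$ such that $G/N$ is a Lie group. By the Pro-Lie Group Theorem \cite[Chapter 3]{HM}, \cite{HMthm}, $\mathcal N(G)$ is a filter base converging to $1$, and $G\cong\plim_{N\in\mathcal N(G)}G/N$.

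Consider the pairs $(\lambda,N)$ with $N\in\mathcal N(G^\lambda)$. Put $(\lambda,N)\le(\mu,N')$ if $\lambda\le\mu$ and the transition map sends $N'$ into $N$. As Lie groups have no small subgroups, given $(\lambda,N)$ and $\mu\ge\lambda$ this relation holds for all sufficiently small $N'\in\mathcal N(G^\mu)$. The pairs therefore form a directed set, and the limits of $G^\lambda/N$ and of $\pi_0(G^\lambda/N)$ over this set can be computed first over $N$ and then over $\lambda$. Two applications of Corollary \ref{quotients}(a) give
\[
\pi_0\Bigl(\plim_\lambda G^\lambda\Bigr)\cong\plim_{(\lambda,N)}\pi_0(G^\lambda/N)\cong\plim_\lambda\pi_0(G^\lambda).\qedhere
\]
\end{proof}

Question 3 of \cite{DH} asks when an inverse limit of almost connected topological groups is almost connected. The theorem of that paper covers the system of all Lie quotients of a pro-Lie group. Corollary \ref{limits} covers all systems of pro-Lie groups, with no condition on the transition maps.

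\subsection{Complete versus incomplete quotients}

Let $N$ be any closed normal subgroup of a pro-Lie group $G$. The monotone-light factorisation of $G\to G/N$ gives
\[
G/N\cong(G/N_0)/(N/N_0),
\]
where $G/N_0$ is a pro-Lie group and $N/N_0$ is prodiscrete. Completeness can thus be lost only in the light part. Applying to $G/N_0$ the theorem on locally compact and first countable kernels \cite[Theorem 4.28]{HM} recalled in the introduction, we obtain a criterion which involves only the component group of the kernel.

\begin{corollary}
Let $N$ be a closed normal subgroup of a pro-Lie group $G$. If $N/N_0$ is locally compact or first countable, then $G/N$ is a pro-Lie group.\qed
\end{corollary}

\subsection{The underlying space of a pro-Lie group}\label{space}

Hofmann and Morris proved that a connected pro-Lie group has a maximal compact subgroup $C$, which is connected, and that the group is homeomorphic to $\R^J\times C$ for some set $J$ (see \cite[Chapter 12]{HM} and \cite[Corollary 8.4]{HMac}). Together with Theorem \ref{main}(4), this describes the topology of an arbitrary pro-Lie group.

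\begin{corollary}
Every pro-Lie group $G$ is homeomorphic to $\R^J\times C\times D$, where $J$ is a set, $C$ is a maximal compact subgroup of $G_0$, and $D=G/G_0$ is prodiscrete. In particular, $G$ is homotopy equivalent to $C\times D$.\qed
\end{corollary}

Conversely, the product of a power of $\R$, a compact connected group and a prodiscrete group is a pro-Lie group. Up to homeomorphism, these products are therefore exactly the underlying spaces of pro-Lie groups.

\subsection{Compactly generated abelian groups}

A topological group is \emph{compactly generated} if some compact subset generates it algebraically. Such a group is $\sigma$-compact. In \cite{HMab}, the compactly generated abelian pro-Lie groups are described up to a prodiscrete quotient without non-trivial compact subgroups. The description can be completed by means of N\"obeling's theorem \cite{No}, according to which the bounded integer-valued functions on any set form a free abelian group.

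\begin{corollary}
Every compactly generated abelian pro-Lie group $G$ is locally compact. It is thus isomorphic to $\R^m\times\Z^n\times C$, with $m,n$ finite and $C$ compact.
\end{corollary}

\begin{proof}
The group $D=G/G_0$ is prodiscrete, and it is generated by a compact set $S$. Write $D=\plim D_i$, with discrete groups $D_i$ and surjective projections. Each $D_i$ is generated by the finite image of $S$. Its torsion subgroup $T_i$ is therefore finite, and $F_i=D_i/T_i$ is free of finite rank. The group $T=\plim T_i$ is compact, and $D/T\cong\plim F_i$ by Proposition \ref{exact}.

Let $B=\varinjlim\Hom(F_i,\Z)$. Since $D$ maps onto each $F_i$, we may regard $B$ as a group of continuous homomorphisms $D\to\Z$. Restriction to $S$ embeds $B$ in the group of bounded functions $S\to\Z$. Hence $B$ is a subgroup of a free abelian group, and has a basis $E$. Give $\Hom(B,\Z)$ the topology of pointwise convergence. Since each $F_i$ is its own double dual, we get
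\[
D/T\cong\plim F_i\cong\Hom(B,\Z)\cong\Z^E .
\]
An infinite power of $\Z$ is not $\sigma$-compact, so $E$ is finite. Thus $T$ is open in $D$, and $D$ is locally compact.

The closed subgroup $G_0$ of $G$ is also $\sigma$-compact. It is homeomorphic to the product of some $\R^J$ with a compact group, as recalled in Section \ref{space}, so $J$ is finite and $G_0$ is locally compact. An extension of a locally compact group by a locally compact group is locally compact \cite[5.25]{HR}; hence $G$ is locally compact. The last assertion is the classical structure theorem for compactly generated locally compact abelian groups \cite[9.8]{HR}.
\end{proof}

\end{document}
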